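# The exact randomized competitive ratio of hybrid algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of $\lambda$ robots searches $w$ rays for a target and pays the total distance travelled. Kao, Ma, Sipser and Yin used this problem to model running $w$ algorithms in $\lambda$ memory areas. They determined the deterministic competitive ratio for all $\lambda$ and the randomized ratio for $\lambda=1$. We determine the randomized ratio for all $\lambda<w$. Our algorithm strictly improves their bound whenever $1<\lambda<w$, and we prove a matching lower bound against all randomized algorithms. This proves their conjecture that some optimal algorithm keeps all but one robot on fixed rays. The result also holds when backtracking is discounted or free.

## 1. Introduction

### The problem

There are $w$ rays with a common origin, where $\lambda$ robots start. A target lies on an unknown ray at an unknown *depth* (distance from the origin) $x\ge1$. It is found when a robot reaches it. Robots may move simultaneously and may wait.

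Moving outward costs $1$ per unit distance, and moving inward costs $\theta\in[0,1]$. The cost of a search is the sum over all robots until the target is found. The case $\theta=1$ is the problem of Kao, Ma, Sipser and Yin [6]. The case $\theta=0$ describes hybrid algorithms in which erasing a memory area is free, but an erased computation must be redone from the start.

A randomized algorithm is a distribution over deterministic strategies. It is *$\alpha$-competitive* if its expected cost for every target at depth $x$ is at most $\alpha x+o(x)$. Let $R_\theta(w,\lambda)$ be the infimum of the achievable $\alpha$, and write $R=R_1$.

### Previous results

The deterministic problem with $\theta=1$ was solved for one robot in [2] and for every $\lambda$ in [6]. The randomized ratio was known at the two extremes. Azar, Broder and Manasse [1] proved $R(w,w)=w$. For one robot,
$$R(w,1)=\bar R(w):=1+\frac2w\min_{r>1}\frac{1+r+\dots+r^{w-1}}{\ln r}.$$
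The upper bound, and the lower bound for $w=2$, are due to Kao, Reif and Tate [7]; see also Gal [4]. The lower bound for all $w$ is in [6], and Schuierer [10] gave another proof. Ma and Yin [9] recently supplied the full proof of the reduction to cyclic strategies used in [6].

For $1<\lambda<w$, the best upper bound I know of is Theorem 3.1 of [6]:
$$R(w,\lambda)\le\frac1w\Big(\lambda-1+\sqrt{(w-\lambda+1)\,\bar R(w-\lambda+1)}\Big)^2. \tag{1}$$
I know of no earlier lower bound in this range beyond the value $w$ inherited from $\lambda=w$.

The authors of [6] left the exact value open. They suggested that pausing the other robots while one returns might help. They also conjectured that in some optimal randomized algorithm, one robot searches $w-\lambda+1$ rays and each other robot searches a single ray. Their separate question about parallel time was answered for deterministic strategies by Kupavskii and Welzl [8].

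### New results

Throughout, $1\le\lambda<w$ and
$$k=\lambda-1,\qquad q=w-\lambda,\qquad m=q+1,\qquad \sigma=1+\theta.$$
Define
$$F(r)=\sigma\sum_{j=0}^{q}r^j+2k\sqrt{\sigma(r^q-1)},\qquad
\Gamma=\min_{r>1}\frac{F(r)}{\ln r},\qquad J=w+\lambda(\lambda-1)+\Gamma .$$

**Theorem 1.** For all $1\le\lambda<w$ and $\theta\in[0,1]$, we have $R_\theta(w,\lambda)=J/w$. More precisely:

**(a)** There is a randomized algorithm with expected cost at most $(J/w)x$ for every target at depth $x\ge1$. In it, $\lambda-1$ robots each search a single ray and never turn back.

**(b)** No randomized algorithm is $\alpha$-competitive for $\alpha<J/w$. Moreover, every randomized algorithm has a target at an integer depth $x\le M$ whose expected cost is at least $\big(J/w-O(1/\ln M)\big)x$. The implied constant depends only on $w$.

In the original model this gives
$$\boxed{\,R(w,\lambda)=1+\frac{\lambda(\lambda-1)}{w}+\frac2w\min_{r>1}\frac{1+r+\dots+r^{w-\lambda}+(\lambda-1)\sqrt{2(r^{w-\lambda}-1)}}{\ln r}\,}$$

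**Corollary 2.** The conjecture of [6] is true, and inequality (1) is strict whenever $1<\lambda<w$.

Some rounded values for $\theta=1$ are:

| $(w,\lambda)$ | deterministic optimum [6] | upper bound (1) | exact value $R(w,\lambda)$ |
|---|---|---|---|
| $(3,2)$ | 10 | 5.414 | 5.245 |
| $(4,2)$ | 15.5 | 8.457 | 8.314 |
| $(4,3)$ | 11 | 6.326 | 6.070 |

### Method

Section 2 gives the algorithm. It combines the random geometric offset of [7] with a form of the pausing suggested in [6].

The lower bound is the main work. Section 3 solves an auxiliary game with $q$ counters. Section 4 shows that some optimal search against a fixed finite target distribution has a *catch-up property*. Section 5 uses that property to eliminate the robots' positions from the cost. What remains is the counter game, played on the explored depths of the $q$ unoccupied rays.

Several tools have earlier sources. Averaging over targets is Yao's principle [12], and a truncated distribution was used for one robot in [10]. The sequence of stationarity, deletion and exchange arguments in Section 3 appears for one robot in [9]; here it must accommodate an additional nonlinear cost. Lemma 6 is a classical scheduling rule [5, 11]. Direction-dependent costs for one robot were considered in [3]. Everything needed is proved below.

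## 2. The algorithm

**Lemma 3.** The minimum defining $\Gamma$ is attained, and every minimizer satisfies $r^q>3$.

*Proof.* The quotient $F(r)/\ln r$ tends to infinity as $r\downarrow1$ and as $r\to\infty$, so the minimum is attained. Put $d=q\ln r$. It suffices to show that both $d^{-1}\sum_{j=0}^q e^{jd/q}$ and $d^{-2}(e^d-1)$ have negative derivative on $(0,\ln3]$.

The first derivative has the sign of $\sum_j h(jd/q)$, where $h(u)=e^u(u-1)$. The function $h$ is convex and increasing on $[0,\infty)$. So for $0\le u\le d$,
$$h(u)+h(d-u)\le h(0)+h(d)\le-1+3(\ln3-1)<0.$$
Pairing $j$ with $q-j$ shows that the sum is negative.

The second derivative has the sign of $d-2(1-e^{-d})$. This function is convex, vanishes at $0$, and is negative at $\ln 3$. Hence it is negative on $(0,\ln 3]$. ∎

Fix a minimizer $r$ and put
$$c=\sqrt{\frac{\sigma}{r^q-1}}.$$
Since $1\le\sigma\le2$, Lemma 3 gives $c<1$. Also $cr^q>1$. Hence $r^{-m}<c/r<c<1$.

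**Algorithm.** Permute the rays uniformly at random. Give each of the first $k$ rays its own *resident* robot. Number the other rays $0,\dots,m-1$ and give them to the last robot, the *runner*. Independently choose $\xi$ uniformly from $[0,1)$ and let $s_n=r^{n+\xi}$.

Move the residents to depth $cs_{-1}$. Then perform rounds $n=0,1,2,\dots$. In round $n$ the runner uses ray $n\bmod m$:

1. The runner walks from the origin to depth $cs_{n-1}$ while the residents wait.
2. All $\lambda$ robots advance at equal speed from depth $cs_{n-1}$ to depth $cs_n$.
3. The runner continues to depth $s_n$ and returns to the origin while the residents wait.

**Proof of Theorem 1(a).** Let $\chi(z)=\min\{c,\max\{c/r,z\}\}$. Suppose the runner is at depth $x=zs_n$ on its way out in round $n$. Each resident is then at depth $s_n\chi(z)$, so the cost so far is at most
$$x+\frac{\sigma s_n}{r-1}+ks_n\chi(z)=x\left(1+\frac{\sigma}{(r-1)z}+\frac{k\chi(z)}{z}\right). \tag{2}$$
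Fix a target at depth $x\ge1$. Since $s_{-1}<1$, it is not found before round $0$.

With probability $k/w$ the target is on a resident's ray. It is then found in the round with $cs_{n-1}<x\le cs_n$, when the runner is also at depth $x$. The variable $z=x/s_n$ has density $1/(z\ln r)$ on $(c/r,c]$. By (2), the conditional expected ratio is at most
$$\lambda+\frac{\sigma}{c\ln r}.$$

With probability $m/w$ the target is on a runner's ray, whose number $i$ is uniform. It is found in the round $n\equiv i\pmod m$ with $s_{n-m}<x\le s_n$. Since $i+\xi$ is uniform on $[0,m)$, the variable $z=x/s_n$ has density $1/(mz\ln r)$ on $(r^{-m},1]$. We have
$$\int_{r^{-m}}^1\frac{\chi(z)}{z^2}\,dz=(cr^q-1)+\ln r+(1-c)=c(r^q-1)+\ln r .$$
So the conditional expected ratio is at most
$$1+\frac{\sigma\sum_{j=0}^q r^j+kc(r^q-1)+k\ln r}{m\ln r}.$$

Combining the cases, $w$ times the expected ratio is at most
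$$k\lambda+m+k+\frac{\sigma\sum_{j=0}^qr^j+k\big(\sigma/c+c(r^q-1)\big)}{\ln r}.$$
This equals $J$, because $m+k=w$ and $\sigma/c=c(r^q-1)=\sqrt{\sigma(r^q-1)}$. ∎

## 3. A game with counters

Put $\eta=2k\sqrt\sigma$. There are $q$ counters, each initially equal to $1$. A *move* $a\to b$ raises one counter from $a$ to a real value $b\ge a$. It costs
$$\sigma(1+bH)+\eta\sqrt{b/a-1}, \tag{3}$$
where $H$ is the sum of the reciprocals of all $q$ counters just before the move.

**Lemma 4.** If a finite sequence of moves ends with counter values $u_1,\dots,u_q$, its total cost is at least $\frac\Gamma q\sum_i\ln u_i$.

*Proof.* Let $\kappa=\Gamma/q$, and let $V$ be the total cost minus $\kappa\sum_i\ln u_i$. We must show $V\ge0$.

Fix an upper bound on the number of moves. There are then finitely many choices for the sequence of counters used. For each choice, $V$ is a continuous function of the ratios $\rho_n=b_n/a_n\in[1,\infty)$ of the moves $a_n\to b_n$. Since $H\ge1/a_n$ before move $n$, we have $V\ge\sum_n(\rho_n-\kappa\ln\rho_n)$. So $V$ attains its minimum.

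Take a minimizing sequence, with $N$ moves. If $N=0$, then $V=0$, so assume $N\ge1$. Every move has $b>a$, since deleting a move with $b=a$ lowers $V$.

We will use the function $G(d)=\eta\sqrt{e^d-1}$. It is convex on $[\ln2,\infty)$, because
$$G''(d)=\frac{\eta\, e^d(e^d-2)}{4(e^d-1)^{3/2}}.$$

**Step 1: every move has $b>2a$.** Fix a move $a\to b$ and put $\rho=b/a$. Write $\varphi(b)$ for its cost (3) as a function of $b$. Keep the counter choices and target values of all other moves fixed.

Suppose this counter is left at the value $1/z$. Let $\Psi(z)$ be the contribution to $V$ of all later moves and of the final term. For some constants $\beta_0,\beta_1$,
$$\Psi(z)=\beta_0+\beta_1z+\begin{cases}\eta\sqrt{b'z-1}&\text{if this counter is next raised to } b',\\ \kappa\ln z&\text{if it is never raised again.}\end{cases}$$
In both cases $\Psi$ is concave.

We have $a<b$, and $b<b'$ in the first case, so $b$ can be varied in both directions. Stationarity of $\varphi(b)+\Psi(1/b)$ gives $\Psi'(1/b)=b^2\varphi'(b)$. Deleting the move cannot lower $V$, so
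$$\begin{aligned}
0&\le\Psi(1/a)-\Psi(1/b)-\varphi(b)\\
&\le(1/a-1/b)\,b^2\varphi'(b)-\varphi(b)\\
&=(\rho-2)\Big(\sigma bH+\frac\eta2\sqrt{\rho-1}\Big)-\sigma .
\end{aligned}$$
Hence $\rho>2$.

**Step 2: $b_1\le b_2\le\dots\le b_N$.** Suppose that $a\to b$ is immediately followed by $a'\to b'$ with $b>b'$. These moves use different counters. Let $a_0=\min(a,a')$ and $a_1=\max(a,a')$.

Replace the two moves by $a_0\to b'$ followed by $a_1\to b$. Step 1 gives $b'>2a_0$ and $b>2a_1$, so the new moves are legal. They produce the same multiset of counters, so the rest of the sequence can be kept after renaming counters.

Let $H$ be the reciprocal sum before the two moves. Apart from the factor $\sigma$, their two terms of the form $bH$ change from
$$(b+b')H-\frac{b'}a+\frac{b'}b\qquad\text{to}\qquad(b+b')H-\frac b{a_0}+\frac b{b'}.$$
The decrease is at least $(b-b')(1/a_0-1/b-1/b')$, which is positive.

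If $a'\le a$, the square-root terms are unchanged. If $a<a'$, the new log-ratios $\ln(b'/a)$ and $\ln(b/a')$ lie between the old ones, $\ln(b'/a')$ and $\ln(b/a)$, and have the same sum. All four exceed $\ln 2$, so by convexity of $G$ the sum of the square-root terms does not increase. Thus $V$ strictly decreases, a contradiction.

**Step 3: tangent lines.** Set $b_n=1$ for $n\le0$. Before move $n$, the counters hold $q$ terms with distinct indices from the nondecreasing sequence $b_{1-q},\dots,b_{n-1}$. So $H\ge\sum_{j=1}^q1/b_{n-j}$, and move $n$ costs at least
$$\sigma+\sigma\sum_{j=1}^q\frac{b_n}{b_{n-j}}+G(\ln\rho_n).$$

Let $f(u)=F(e^u)=\sigma\sum_{j=0}^qe^{ju}+G(qu)$ and $\tau=\ln r$. Since $\tau$ minimizes $f(u)/u$, we have $f'(\tau)=\Gamma$ and $f(\tau)=\tau f'(\tau)$.

Bound $b_n/b_{n-j}=\exp(\ln(b_n/b_{n-j}))$ from below using the tangent to $\exp$ at $j\tau$. Bound $G(\ln \rho_n)$ using the tangent to $G$ at $q\tau$. The latter is valid because $\ln\rho_n>\ln2$ by Step 1 and $q\tau>\ln 3$ by Lemma 3. The constant terms add up to $f(\tau)-\tau f'(\tau)=0$. So move $n$ costs at least
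$$\sigma\sum_{j=1}^qr^j\ln\frac{b_n}{b_{n-j}}+G'(q\tau)\ln\rho_n. \tag{4}$$

Let $\Lambda=\sum_i\ln u_i=\sum_n\ln\rho_n$. For $1\le j\le q$, telescoping and Step 2 give
$$\sum_{n=1}^N\ln\frac{b_n}{b_{n-j}}=\sum_{i=0}^{j-1}\ln b_{N-i}\ \ge\ \frac jq\sum_{i=0}^{q-1}\ln b_{N-i}\ \ge\ \frac jq\,\Lambda .$$
Summing (4), the total cost is at least
$$\Big(\sigma\sum_{j=1}^q jr^j+qG'(q\tau)\Big)\frac\Lambda q=f'(\tau)\frac\Lambda q=\kappa\Lambda .$$
So the minimum of $V$ is nonnegative. The bound on the number of moves was arbitrary. ∎

## 4. The structure of an optimal finite search

In this section $0<\theta\le1$. Fix an integer $M\ge3w$.

### Schedules

A *job* is a point at an integer depth $n\in\{2,\dots,M\}$ on one of the rays. Its weight is
$$p_n=\frac1{n-1}-\frac1n,$$
which strictly decreases with $n$. We also write $p_v$ for the weight of job $v$.

Let $\delta(u,v)$ be the least cost of walking from $u$ to $v$. It satisfies the triangle inequality. If $u$ has depth $b$ and $v$ has depth $a$, then $\delta(u,v)\le\theta b+a$, with equality when they lie on different rays.

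A *schedule* puts all jobs in a linear order and assigns each job to a robot. The robots start at depth $1$ on $\lambda$ fixed distinct rays. The *length* of job $v$ is $\ell_v=\delta(u,v)$, where $u$ is its robot's previous job or starting point. The *completion time* $C_v$ is the total length of all jobs up to and including $v$. There are finitely many schedules, so we can define
$$K=\min\sum_vp_vC_v.$$
By the triangle inequality, deleting a job from a schedule never increases the completion time of another job.

Every deterministic search strategy satisfies
$$\sum_vp_v\operatorname{cost}(v)\ge K-\lambda w, \tag{5}$$
where $\operatorname{cost}(v)$ is its cost for a target at $v$. To see this, we may assume all these costs are finite. Order the jobs by first visit, breaking ties arbitrarily, and assign each job to a robot that visits it first. The robots can walk from their depth-1 starting points to the origin at total cost at most $\lambda$. So the triangle inequality gives $C_v\le\lambda+\operatorname{cost}(v)$. The total weight is less than $w$, and (5) follows.

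The *frontier* of a ray is its deepest completed job, or its depth-1 point if there is none.

**Lemma 5.** Every optimal schedule has the following properties.

**(i)** The jobs on each ray are done in order of increasing depth.

**(ii)** Between jobs, the robots stand at the frontiers of distinct rays. Each job is of one of two types:

- a *step*, in which a robot advances one unit on its own ray;
- a *transfer*, in which a robot first *switches* from its depth $b$ to the frontier of an unoccupied ray, at depth $a$ say, and then advances one unit. The switch costs $\theta b+a$.

**(iii)** Every switch has $a<b$.

**(iv)** When a robot is about to switch from depth $b$, every robot at a depth $y<b$ has a next job, and that job is a step.

*Proof.* In each case we show that a violation allows a strictly better schedule.

(i) Let $v$ be the first job done while a shallower job $u$ on the same ray is still undone. By this choice, the robot's previous position is either on another ray or shallower than $u$. So it passes through $u$ on the way to $v$. Let it do $u$ just before $v$, and delete the later occurrence of $u$. No completion time increases, and $C_u$ decreases.

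(ii) Use induction over the jobs. By (i), the next job $v$ lies one unit beyond the frontier $z$ of its ray. We need only exclude the case that $v$ is assigned to robot $i$, standing at $u$, while another robot $j$ stands at $z$.

In that case, exchange all remaining assignments of $i$ and $j$, keeping the order of the jobs. The length of $v$ decreases by $\delta(u,z)>0$. The only other length that can change is that of the old next job of $j$. That job comes after $v$, and its length increases by at most $\delta(u,z)$. So no completion time increases, and $C_v$ decreases.

(iii) Suppose a robot at depth $b$ on ray $B$ transfers to the job $(A,a+1)$, with $a\ge b$. Let it instead do $(B,b+1),\dots,(B,a+1)$ consecutively. This takes time $a+1-b$, which is less than the original length $\theta b+a+1$.

No other robot is on $A$ or $B$. So the robots' positions are now the original ones with $A$ and $B$ interchanged. Continue with the original schedule, interchanging $A$ and $B$ and deleting the already completed jobs $(A,b+1),\dots,(A,a)$.

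Compare the new jobs $(B,b+1),\dots,(B,a)$ with the same jobs in the old schedule. Compare the new $(B,a+1)$ with the old $(A,a+1)$, and every later job with its image under the interchange. This correspondence preserves weights. No completion time increases, and at least one decreases.

(iv) Suppose robot $j$ is about to switch from depth $b$. Suppose robot $i$, at depth $y<b$, has no next job or has a transfer next. Exchange the remaining assignments of $i$ and $j$. The current job is on an unoccupied ray, so its length decreases by $\theta(b-y)>0$. The old next job of $i$, if any, comes later, and its length increases by at most $\theta(b-y)$. No other length changes. ∎

### Interleaving the robots

Fix each robot's ordered list of jobs. This fixes all job lengths, and every interleaving of the lists is a schedule. The *ratio* of a nonempty set $P$ of jobs is $p(P)/\ell(P)$, its total weight divided by its total length.

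The *greedy rule* repeatedly chooses a prefix of maximum ratio among all nonempty prefixes of the remaining lists. It schedules that prefix next, without interruption. The chosen prefixes are called *blocks*.

**Lemma 6** (see Horn [5] and Sidney [11]). With any tie-breaking, the greedy rule gives an optimal interleaving. The block ratios are nonincreasing, and the last job of a block has ratio at least that of the block.

*Proof.* Let $P$ be the first block, with ratio $\mu$, and put $g(E)=p(E)-\mu\ell(E)$. Then $g(P)=0$, and $g(E)\le0$ whenever $E$ is a union of prefixes of the lists.

In any interleaving, move $P$ to the front, keeping the orders within $P$ and within its complement. Each pair in which $u\notin P$ preceded $v\in P$ changes the objective by $p_u\ell_v-p_v\ell_u=g(\{u\})\ell_v-g(\{v\})\ell_u$. The total change is
$$\sum_{v\in P}\ell_v\,g(\{u\notin P:u\text{ before }v\})-\sum_{u\notin P}\ell_u\,g(\{v\in P:v\text{ after }u\}).$$
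Each set in the first sum, together with $P$, is a union of prefixes, so it has $g\le0$. Each set in the second sum is $P$ minus a prefix, so it has $g\ge0$. Hence the change is at most $0$, and optimality follows by induction on the remaining jobs.

The second block $P'$ has $g(P')=g(P\cup P')\le0$, so its ratio is at most $\mu$. The last job of $P$ is $P$ minus a prefix, so its ratio is at least $\mu$. The same arguments apply to later blocks. ∎

Take the lists of an optimal schedule and interleave them greedily, with the following tie rule:

> If some list begins with a step whose ratio is the current maximum, choose such a single step as the block.

Call the result $\mathcal S$. It is an optimal schedule, so Lemma 5 applies to it. Whether a job is a step depends only on its robot's list, so re-interleaving does not change the types of the jobs.

We view $\mathcal S$ as a continuous motion in which time equals accumulated cost. It consists of unit advances and switches. Let $x_i$ denote the depth of robot $i$.

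**Lemma 7 (catch-up property).** Suppose that in $\mathcal S$ robot $i$ switches, later robot $j\ne i$ switches, and neither switches in between. Then $x_i\ge x_j$ at some moment in the closed interval from the end of the first switch to the start of the second.

*Proof.* Suppose $x_i<x_j$ throughout this interval. Let $P$ be the block containing the switch of $i$, and let $\mu$ be its ratio. During $P$, robot $j$ waits at some integer depth $Y$, and $Y>x_i\ge1$ just after the switch. So $j$ has already done a job. Its most recent job has weight $p_Y$, has length at least $1$, and ends an earlier block. By Lemma 6,
$$p_Y\ge\mu .$$

Let $Q$ be the first block of $j$ after $P$. It starts no later than the switch of $j$. At the start of $Q$, robot $j$ is still at depth $Y$, and robot $i$ is at an integer depth $x<Y$.

At that moment, robot $i$ has a next job and it is a step. If $i$ does another job before $j$ switches, this holds because $i$ does not switch in the interval. Otherwise it follows from Lemma 5(iv), applied when $j$ switches.

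The ratio of this step is
$$p_{x+1}\ge p_Y\ge\mu\ge\operatorname{ratio}(Q).$$
Since $Q$ was chosen, equality holds throughout. The tie rule then forces $Q$ to be a single step. But a step of $j$ from depth $Y$ has ratio $p_{Y+1}<p_Y$, a contradiction. ∎

## 5. The lower bound

We continue with $\theta>0$ and the motion $\mathcal S$. During an advance, let the frontier move continuously with the robot. Define
$$S(t)=\sum_{\text{rays}}\frac1{\text{depth of the frontier at time }t},\qquad I(t)=\int_0^tS(u)\,du.$$
The function $S$ is continuous, nonincreasing, and constant during switches. Outside switches,
$$S=\sum_{i=1}^\lambda\frac1{x_i}+H,$$
where $H$ is the sum of the reciprocal frontier depths of the $q$ unoccupied rays.

Fix a time $t$ that is not in the interior of a switch, and put $L=\ln(1/S(t))$. Every frontier has depth at least $e^L$ at time $t$. In the next two lemmas, $\int_{\rm adv}$ denotes integration over the advances up to time $t$, and sums over switches include those completed by time $t$.

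**Lemma 8.** For any two robots $i\neq j$,
$$\int_{\rm adv}\Big(\frac{dx_i}{x_j}+\frac{dx_j}{x_i}\Big)\ge2L-1+\sum_{\text{switches of }i\text{ or }j}\frac{b-a}{y}.$$
Here a switch goes from depth $b$ to depth $a$, and $y$ is the depth of the other robot of the pair during that switch.

*Proof.* Mark one of the two robots. Call its depth $x$ and the other robot's depth $y$, and consider the potential
$$D=2\ln y+\frac xy .$$
Initially mark the robot that switches first, or either robot if neither switches. Then $D=1$ at time $0$.

Whenever two consecutive switches of the pair are made by different robots, move the mark at a moment between them when $x\ge y$. Lemma 7 provides such a moment. In this way every switch of the pair is made by the marked robot.

The potential changes in three ways.

- During advances, the inequality $2/y-x/y^2\le1/x$ gives
$$dD=\frac{dx}y+\Big(\frac2y-\frac x{y^2}\Big)dy\le\frac{dx}y+\frac{dy}x .$$
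- A switch of the pair lowers $D$ by $(b-a)/y$.
- Moving the mark changes $D$ by $2\ln z+1/z-z$, where $z=x/y\ge1$. This is at most $0$, since it vanishes at $z=1$ and has derivative $-(1-1/z)^2$.

At time $t$ we have $D\ge2L$. Adding up the changes proves the lemma. ∎

**Lemma 9.** With $C_0=q\lambda+\binom\lambda2$, we have $I(t)\ge JL-C_0$.

*Proof.* Let $X=\sum_ix_i$. During advances, $X$ increases at rate $1$. Therefore
$$I(t)=\sum_i\int_{\rm adv}\frac{dx_i}{x_i}+\sum_{i<j}\int_{\rm adv}\Big(\frac{dx_i}{x_j}+\frac{dx_j}{x_i}\Big)+\int_{\rm adv}H\,dX+\sum_{\rm switches}(\theta b+a)S. \tag{6}$$
For a switch from $b$ to $a$, let $H$ denote its value just before the switch. Let $\sum_y$ run over the depths of the other $k$ robots.

The first term of (6) is the sum of the logarithms of all $w$ frontier depths at time $t$. It is at least $wL$.

By Lemma 8, the second term is at least
$$\lambda(\lambda-1)L-\binom\lambda2+\sum_{\rm switches}\sum_y\frac{b-a}y .$$

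For the third term, note that $H$ is constant during advances, so $H\,dX=d(HX)$ there. The product $HX$ starts at $q\lambda$ and stays positive. A switch changes $H$ to $H-1/a+1/b$ and changes $X$ from $b+\sum_yy$ to $a+\sum_yy$. Adding up the resulting drops in $HX$ gives
$$\int_{\rm adv}H\,dX\ge-q\lambda+\sum_{\rm switches}\Big[(b-a)H+1-\frac ab+\sum_yy\Big(\frac1a-\frac1b\Big)\Big].$$

In the fourth term, each switch contributes
$$(\theta b+a)\Big(\frac1b+H+\sum_y\frac1y\Big)=\theta+\frac ab+(\theta b+a)H+\sum_y\frac{\theta b+a}y .$$

Now collect all contributions of a single switch. Since $a<b$ by Lemma 5(iii), the AM–GM inequality bounds their sum as follows:
$$\sigma(1+bH)+\sum_y\Big[\frac{\sigma b}y+y\Big(\frac1a-\frac1b\Big)\Big]\ \ge\ \sigma(1+bH)+2k\sqrt{\sigma(b/a-1)} .$$
The right side is exactly the move cost (3).

The frontier depths of the $q$ unoccupied rays start at $1$. Each switch replaces one of them, $a$, by the larger value $b$. So these depths play the counter game, and at time $t$ they are all at least $e^L$. By Lemma 4, the switches contribute at least $\Gamma L$ in total. Hence
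$$I(t)\ge\big(w+\lambda(\lambda-1)+\Gamma\big)L-C_0. \qquad ∎$$

**Proof of Theorem 1(b).** First let $\theta>0$, and let $T$ be the time at which $\mathcal S$ ends. A ray with frontier depth $x$ has uncompleted jobs of total weight $1/\lfloor x\rfloor-1/M\ge1/x-1/M$. The objective $\sum_v p_vC_v$ is the time integral of the uncompleted weight. So
$$K\ge\int_0^T\Big(S(t)-\frac wM\Big)dt .$$

The function $Z=1/S$ is continuous and nondecreasing, goes from $1/w$ to $M/w$, and is constant during switches. By Fubini's theorem,
$$\int_0^TI\,dZ=\int_0^TS(t)\Big(\frac Mw-Z(t)\Big)dt=\frac Mw\int_0^T\Big(S(t)-\frac wM\Big)dt\le\frac MwK .$$
Lemma 9 now gives
$$K\ge\frac wM\int_{1/w}^{M/w}(J\ln z-C_0)\,dz\ge J\Big(\ln\frac Mw-1\Big)-C_0 .$$
In the last step we extended the integral over $(0,1/w)$, where the integrand is negative.

By (5), every deterministic strategy satisfies
$$\sum_vp_v\operatorname{cost}(v)\ge J\Big(\ln\frac Mw-1\Big)-C_0-\lambda w. \tag{7}$$

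Inequality (7) also holds for $\theta=0$. A robot starting at the origin never travels farther inward than outward, so $\operatorname{cost}_\theta\le(1+\theta)\operatorname{cost}_0$. Also, $J$ is nondecreasing in $\theta$, and $\ln(M/w)>1$. Letting $\theta\downarrow0$ gives (7) for $\theta=0$.

Taking expectations, (7) holds for every randomized algorithm with $\operatorname{cost}$ replaced by expected cost. On the other hand,
$$\sum_vp_v\operatorname{depth}(v)=w\sum_{n=2}^M\frac1{n-1}\le w(1+\ln M).$$
So some job $v$ has
$$\frac{\mathbb E\operatorname{cost}(v)}{\operatorname{depth}(v)}\ge\frac Jw-O\Big(\frac1{\ln M}\Big).$$

Finally, suppose the expected cost is at most $\alpha x+o(x)$. Then the expectation of the left side of (7) is at most $(w\alpha+o(1))\ln M$. Letting $M\to\infty$ gives $\alpha\ge J/w$. ∎

## 6. Proof of Corollary 2

The algorithm of Section 2 has the conjectured form and is optimal by Theorem 1. It remains to show that (1) is strict.

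Let $\theta=1$ and $k,q\ge1$. Now let $r$ be a minimizer in the definition of $\bar R(m)$, and put
$$\tau=\ln r,\qquad E=r^q-1,\qquad A=m\bar R(m)=m+\frac2\tau\sum_{j=0}^qr^j .$$
The right side of (1), multiplied by $w$, equals $k^2+A+2k\sqrt A$. Using this $r$ in the definition of $\Gamma$ gives
$$J\le k^2+A+2k\Big(1+\frac{\sqrt{2E}}\tau\Big).$$

The trapezoid rule overestimates the integral of the convex function $u\mapsto e^{\tau u}$ over $[0,q]$. Together with AM–GM, this gives
$$\sum_{j=0}^qr^j\ge\frac E\tau+\frac{E+2}2\ge\frac E\tau+\sqrt{2E}.$$
Therefore
$$A\ge q+\Big(1+\frac{\sqrt{2E}}\tau\Big)^2>\Big(1+\frac{\sqrt{2E}}\tau\Big)^2 .$$
Since $k\ge1$, it follows that $J<k^2+A+2k\sqrt A$. ∎
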